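\documentclass[3p,preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\LW}{\mathsf{LW}}
\newcommand{\mina}{\mathcal{M}}

\begin{document}
\begin{frontmatter}
\title{Alignment-free phylogeny from $q$-grams and absent words: the optimal word length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alignment-free methods infer evolutionary trees from the words that occur, or fail to occur, in each sequence. We determine how long these words have to be. We work in the Thorne--Kishino--Felsenstein model of substitutions, insertions and deletions, with equal insertion and deletion rates, and we also let the sequences be rotated and rearranged. We give a linear-time algorithm that estimates evolutionary distance from $q$-gram counts with error $e^{-\Omega(q)}$, for $q$ up to a constant multiple of $\log n$, where $n$ is the sequence length. It works at every fixed divergence and does not need the mutation rates. We prove a matching lower bound: an edge of length $f$ can be resolved with words of length $\Theta(\log(1/f))$, and not with shorter ones. In particular, $q$-gram counts admit a consistent tree estimator exactly when $q\to\infty$. For minimal absent words over $\sigma$ letters, the threshold length is $\log_\sigma n\pm\cO(\log\log n)$. Finally, we show that neighbour-joining on the length-weighted distance between sets of minimal absent words can converge to a wrong tree, even when all edges are arbitrarily short.
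\end{abstract}

\begin{keyword}
sequence comparison \sep absent words \sep $q$-grams \sep phylogeny \sep statistical consistency
\end{keyword}
\end{frontmatter}

\section{Introduction}

One of the main reasons for comparing biological sequences is to find out how they are related. \emph{Alignment-free} methods do this by summarising each sequence separately and comparing the summaries. The classical summary counts the $q$-grams, that is, the factors of length $q$~\cite{Ukk}. Such a summary hardly changes when a sequence is rotated or rearranged. This makes it attractive for circular genomes and incomplete assemblies.

A complementary summary lists the \emph{minimal absent words} of a sequence. Chairungsee and Crochemore~\cite{CC} used these words to define a length-weighted distance. Charalampopoulos, Crochemore, Fici, Merca\c{s} and Pissis~\cite{CCFMP} computed the unrestricted version $\LW$ of this distance in linear time, for both linear and circular sequences. They then applied neighbour-joining~\cite{NJ} to rotated sequences simulated with insertions and deletions (\emph{indels}), and reported accurate trees in a preliminary experiment. This raises two questions. Does that procedure converge to the true tree as the sequences get longer? If not, which summaries of this kind do determine the tree?

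The known answers are partial. Estimators based on shared $q$-grams~\cite{Mash,BHKM} take $q$ large enough to make chance matches rare. They need conserved $q$-grams, and these disappear once the divergence exceeds a constant. Allman, Rhodes and Sullivant~\cite{ARS} showed that a standard $q$-gram distance needs a model-based correction to be consistent in expectation. Fan, Legried and Roch~\cite{FLR} then proved that, for any fixed $q$, \emph{no} estimator based on the $q$-gram counts of whole sequences is consistent. Their theorem concerns two letters and no indels, and it does not cover growing $q$.

On the positive side, Daskalakis and Roch~\cite{DR} gave a consistent alignment-free method under indels, and Ganesh and Zhang~\cite{GZ} greatly reduced its sequence-length requirement. Both compare letter counts in blocks that occupy corresponding positions of the sequences. That positional information is not available in a table of words, and rearrangements destroy it.

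\medskip
\noindent\textbf{Our contributions.} We determine the word length needed, for present words and for absent words. Throughout, $n$ is the length of the ancestral sequence and $\sigma$ is the size of the alphabet.
\begin{enumerate}
\item[a)] We show that no method can resolve an edge of length $f$ from $q$-gram counts unless $q=\Omega(\log(1/f))$, even for very long sequences. This holds for every alphabet, with or without indels (Section~\ref{sec:lower}).
\item[b)] We give a matching linear-time algorithm, which is our main result. It estimates distances with error $e^{-\Omega(q)}+(r/n)^{\Omega(1)}$ when each sequence has been cut into $r$ pieces and reassembled. It works at every fixed divergence, with unknown rates that may vary between edges. Hence any $q\to\infty$ and $r=o(n)$ give a consistent tree estimator (Section~\ref{sec:upper}).
\item[c)] We show that minimal absent words of length at most $\log_\sigma n+3\log_\sigma\ln n$ suffice for consistency, while those of length at most $\log_\sigma n-3\log_\sigma\ln n$ do not. Length $(1+\varepsilon)\log_\sigma n$ gives polynomially small error (Section~\ref{sec:absent}).
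\item[d)] We prove that neighbour-joining on $\LW$ is inconsistent, for linear and for circular sequences (Section~\ref{sec:lw}).
\end{enumerate}

Our algorithm borrows from~\cite{DR} the idea that a sum over a long block is insensitive to the shifts caused by indels. We apply it to the \emph{gaps} between letters rather than to their positions, which yields statistics related to spaced words~\cite{MZHL}. Chaining many gaps amplifies the signal exponentially. One further gap, of length one or two, then removes the bias of the blocks exactly.

\section{Preliminaries}\label{sec:prel}

Fix an alphabet $\Sigma$ of size $\sigma\ge2$. Positions in a word are numbered from $0$. The \emph{$q$-gram profile} $\N(x)$ of a word $x$ is the vector whose entry $\N_w(x)$, for $w\in\Sigma^q$, counts the occurrences of $w$ in $x$. A word is \emph{absent} from $x$ if it does not occur in $x$. It is a \emph{minimal} absent word if, in addition, all its proper factors occur. We write $\mina_x$ for the set of minimal absent words, and $\mina_x^q$ for those of length at most $q$. A word of length $q$ is absent exactly when it has a factor in $\mina^q_x$. The distance studied in~\cite{CCFMP} is
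\[
\LW(x,y)=\sum_{w\in\mina_x\bigtriangleup\mina_y}|w|^{-2}.
\]

\subsection{A model of sequence evolution}

We use the model of Thorne, Kishino and Felsenstein~\cite{TKF}, with equal birth and death rates. The root of a tree carries a uniformly random word of length $n$, whose positions are called \emph{sites}. Each edge $e$ has unknown parameters $a_e,b_e\ge0$. The word evolves along $e$ for one unit of time, during which every site independently
\begin{itemize}
\item redraws its letter uniformly, at rate $a_e$;
\item dies, at rate $b_e$;
\item gives birth to a new site with a uniform letter, immediately to its right, at rate $b_e$.
\end{itemize}
The \emph{length} of $e$ is $a_e+b_e$. We assume that every leaf is within distance $D$ of the root, where $D$ is an arbitrary constant.

Finally, each leaf word is cut into at most $r$ pieces, where $1\le r\le n$, and the pieces are concatenated in any order. These choices may depend on the births and deaths, but not on the letters. The case $r=2$ covers circular sequences read from arbitrary starting points. The births, deaths and rearrangements together form the \emph{history} $\mathcal H$.

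We identify a leaf with its word. For leaves $x$ and $y$, let $a$ and $b$ be the sums of $a_e$ and $b_e$ along the path between them, and put
\[
d=d(x,y)=a+b,\qquad \theta=e^{-a},\qquad \omega=e^{-b}.
\]
A site present in both words is called \emph{shared}. Given $\mathcal H$, the letters of each leaf are uniform, and different sites are independent. At a shared site, the two letters are copies of one letter with probability $\theta$, and are independent otherwise.

\begin{fact}[\cite{TKF}]\label{fact:tkf}
Consider a downward path whose parameters $b_e$ add up to $t$. Before rearrangement, the descendants of a site, including the site itself, occupy consecutive positions. Their number $\xi$ satisfies
\[
\E z^\xi=1-\frac{1-z}{1+t(1-z)},\qquad \E\xi=1,\qquad \Var\xi=2t.
\]
The site survives with probability $e^{-t}$. Conditionally on survival, it is the leftmost of these descendants, and $\xi$ has generating function $z/(1+t(1-z))$, mean $1+t$ and variance $t(1+t)$.
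\end{fact}

In particular, the length of every word in the tree has mean $n$ and variance at most $2Dn$. We consider the following problem.

\begin{center}
\fbox{\begin{minipage}{0.9\columnwidth}
\textsc{DistanceFromWords}\\
\textbf{Input:} $\N(x)$ and $\N(y)$, or $\mina^q_x$ and $\mina^q_y$; the parameters $n$, $r$ and $D$\\
\textbf{Output:} an estimate of $d(x,y)$.
\end{minipage}}
\end{center}

A tree estimator is \emph{consistent} if, on every fixed tree with positive edge lengths, it returns the true unrooted topology with probability tending to $1$ as $n\to\infty$.

\subsection{Two probabilistic tools}

\begin{fact}[Efron--Stein inequality~\cite{Steele}]\label{fact:es}
Let $R$ be a function of independent variables, and let $R^{(i)}$ be its value after the $i$th variable is resampled. Then $\Var R\le\frac12\sum_i\E(R-R^{(i)})^2$.
\end{fact}

\begin{fact}[Poisson approximation~\cite{AGG}]\label{fact:agg}
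Let $X_i$ be indicator variables with means $p_i$. Suppose that each $i$ has a neighbourhood $V_i\ni i$ such that $X_i$ is independent of $(X_j)_{j\notin V_i}$. Then $(X_i)$ is within total variation distance
\[
4\sum_i\sum_{j\in V_i}p_ip_j+4\sum_i\sum_{j\in V_i\setminus\{i\}}\E X_iX_j
\]
of a family of independent Poisson variables with the same means.
\end{fact}

We also use the following observation. In a uniform word, the factors of length $q$ at two distinct positions are equal with probability exactly $\sigma^{-q}$, even if they overlap. Indeed, reading from left to right, each of the $q$ equalities involves a new site. When there are no indels or rearrangements, the same argument applies to factors at distinct positions of two different leaves.

\section{A lower bound on the word length}\label{sec:lower}

We show that the effect of a short edge on a profile can be hidden in mutations that happen later. Fix a letter $\mathtt0$. For $w\in\Sigma^q$, let $w^-$ and $w^+$ be its prefix and suffix of length $q-1$, and put
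\[
g_w=\N(\mathtt0^{q-1}w\,\mathtt0^{q-1})-\N(\mathtt0^{q-1}w^-\mathtt0^{q}).
\]
The two words here have length $3q-2$ and differ at most in one letter. If $w$ ends in $\mathtt0$, then $g_w=0$.

\begin{lemma}\label{lem:span}
Let $x$ and $x'$ have the same length, the same first $q-1$ letters and the same last $q-1$ letters. Then $\Delta=\N(x')-\N(x)$ satisfies $\Delta=\sum_w\Delta_wg_w$.
\end{lemma}
\begin{proof}
For $v\in\Sigma^{q-1}$, put $Q(v)=\N(v\mathtt0^{q-1})$. Listing the $q$-grams of the two words gives
\[
g_w=\N(w)-\N(\mathtt0^q)+Q(w^+)-Q(w^-).
\]
We have $\sum_w\Delta_w\N(w)=\Delta$ and $\sum_w\Delta_w=0$. Moreover, for each $v$, the difference $\sum_{w^+=v}\N_w(x)-\sum_{w^-=v}\N_w(x)$ depends only on whether $v$ is a suffix of $x$ and whether it is a prefix of $x$. It is therefore the same for $x'$, and all the terms $Q(v)$ cancel.
\end{proof}

Fix $a_0>0$ and $b_0\ge0$. Let $T_1$ and $T_2$ be the quartet trees $12|34$ and $13|24$, rooted at the neighbour of leaf $4$. Give each pendant edge the parameters $(a_0,b_0)$, give the internal edge the parameters $(f,0)$, and take $r=1$.

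\begin{theorem}\label{thm:lower}
There is a constant $C=C(\sigma,a_0,b_0)$ such that, for all $q$, $n$ and $f$, the joint laws of the four $q$-gram profiles under $T_1$ and $T_2$ have total variation distance at most $C^q(\sqrt f+1/n)$.
\end{theorem}
\begin{proof}
We may assume $f\le1$. By symmetry and the triangle inequality, it suffices to compare $T_1$ with the star obtained by setting $f=0$. Couple the two models by using the same root word and the same events on the pendant edges. Leaves $3$ and $4$ then coincide. For $j=1,2$, the word $x_j$ in the star and the word $x_j'$ in $T_1$ have the same sites. Their letters can differ only at sites redrawn on the internal edge. Put $\Delta_j=\N(x_j')-\N(x_j)$.

Given $\mathcal H$, the entry $\Delta_{j,w}$ is a sum of one term per starting position. Each term has mean zero, since both words are uniform. It has absolute value at most $1$ and is nonzero with probability at most $qf$. Terms at distance at least $q$ are independent. Hence
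\begin{equation}\label{eq:delta}
\E\Delta_{j,w}^2\le2q^2fn.
\end{equation}
Also, Lemma~\ref{lem:span} applies to both pairs $(x_j,x_j')$ except with probability at most $4qf$.

Cut $x_j$ into windows of length $3q-2$, and assign them cyclically to the words $w\in\Sigma^q$ that do not end in $\mathtt0$. Call a window assigned to $w$ \emph{active} if all its sites were born or redrawn on the pendant edge, and it spells one of the two words defining $g_w$. An active window is the same in $x_j$ and $x_j'$. Given $\mathcal H$, windows are active independently, each with probability at least $((1-e^{-a_0})/\sigma)^{3q}$. Let $M_{j,w}$ count the active windows of $x_j$ assigned to $w$. Apply Chebyshev's inequality to $|x_j|$ and then to these counts. For a suitable constant $C_1$, all of them are at least $n/C_1^q$, except with probability at most $C_1^q/n$.

Now reveal everything except which of its two possible words each active window spells. The numbers $B_{j,w}$ of windows spelling the first word are independent binomial variables with parameters $M_{j,w}$ and $1/2$. Every $q$-gram containing an unrevealed letter lies inside its window. Thus $\Delta_j$ is revealed, and there is a revealed vector $A_j$ such that, whenever Lemma~\ref{lem:span} applies,
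\[
\N(x_j)=A_j+\sum_wB_{j,w}g_w,\qquad
\N(x_j')=A_j+\sum_w(B_{j,w}+\Delta_{j,w})g_w.
\]
Shifting a binomial variable with parameters $M$ and $1/2$ by one changes its law, in total variation, by its largest point mass. This is at most $M^{-1/2}$. The conditional distance between the two models is therefore at most $\sum_{j,w}|\Delta_{j,w}|M_{j,w}^{-1/2}$. Averaging and using~\eqref{eq:delta} bounds the total distance by
\[
2\sigma^q\sqrt{2q^2f\,C_1^q}+4qf+C_1^q/n.\qedhere
\]
\end{proof}

Thus, for $n\ge f^{-1/2}$, telling $T_1$ from $T_2$ with probability $2/3$ requires $q=\Omega(\log(1/f))$. For fixed $q$, taking $f$ small recovers the impossibility of consistent estimation proved in~\cite{FLR}, now for every alphabet and with indels.

\section{Sequence comparison using $q$-grams}\label{sec:upper}

In this section we solve \textsc{DistanceFromWords} for profiles. We assume $q\le\sqrt n$. The letter $c$ denotes positive constants that depend only on $\sigma$.

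\subsection{The estimator}

Fix $\psi:\Sigma\to\mathbb R$ with mean $0$ and variance $1$ under the uniform distribution, so that $|\psi|\le\sqrt\sigma$. We use positive integers $m,W,s$, put $L=mW$, and require
\begin{equation}\label{eq:param}
W\ge2000(1+D)^2m,\qquad q\ge sL+3.
\end{equation}
Split $\{1,\ldots,L\}$ into the blocks $B_l=\{(l-1)W+1,\ldots,lW\}$, for $1\le l\le m$.

Let $\tau\in\{1,\ldots,m\}^s$ and $\nu\in\{0,1,2\}$. A \emph{chain of type $(\tau,\nu)$} in $x$ consists of positions $i_0<\cdots<i_s$ such that $i_0\le|x|-q$ and $i_t-i_{t-1}\in B_{\tau_t}$ for all $t$. If $\nu>0$, it also contains the position $i_s+\nu$. For a chain $I$ put $\chi_I=\prod_{i\in I}\psi(x[i])$, and define
\[
F^\nu_\tau(x)=\sum_{I\text{ of type }(\tau,\nu)}\chi_I .
\]
Each chain lies within the $q$-gram at its first position, so
\begin{equation}\label{eq:linear}
F^\nu_\tau(x)=\sum_{w\in\Sigma^q}\N_w(x)F^\nu_\tau(w).
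\end{equation}
The $3m^s$ numbers $F^\nu_\tau(x)$ form the \emph{signature} of $x$. Given two signatures, we compute
\[
\Phi_0=\sum_\tau F^0_\tau(x)F^0_\tau(y),\qquad
\Phi_1=\sum_\tau F^1_\tau(x)F^1_\tau(y),\qquad
\Phi_2=\sum_\tau F^1_\tau(x)F^2_\tau(y),
\]
and return
\begin{equation}\label{eq:est}
\hat d(x,y)=\ln\frac{\Phi_0(\Phi_1-\Phi_2)}{\Phi_1^2}.
\end{equation}
If this expression is undefined, we return $0$.

The idea is as follows. Each of the $s$ gaps multiplies the expectation of $\Phi_\nu$ by about $\theta\omega mW$, but multiplies its standard deviation by only $\sqrt m\,W$. For large $m$ the signal therefore wins exponentially, however small $\theta\omega$ is. The exact gain per gap is complicated, but it is the same in all three sums and cancels in~\eqref{eq:est}.

\subsection{Gaps between shared sites}

For now, ignore rearrangements. Let $v$ be the word at the last common ancestor of $x$ and $y$. For its site $h$, let $\xi_h$ and $\eta_h$ be the numbers of descendants in $x$ and in $y$, and let $\zeta_h$ indicate that $h$ is shared. These triples are independent and identically distributed, and $\Pr(\zeta_h=1)=\omega$. Extend $v$ to the right by infinitely many virtual sites that evolve in the same way.

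If $h<h'$ are shared, their distances in $x$ and $y$ are $\xi_h+\cdots+\xi_{h'-1}$ and $\eta_h+\cdots+\eta_{h'-1}$. The pairs of distances between \emph{consecutive} shared sites are therefore independent and identically distributed. Let $U(g,g')$ be the probability that a given shared site is followed by another at distance $g$ in $x$ and $g'$ in $y$, not necessarily the next one. Put
\[
\rho=\sum_{l=1}^m\ \sum_{g,g'\in B_l}U(g,g').
\]

\begin{lemma}\label{lem:gaps}
We have $U(1,1)=\dfrac{\omega}{1+b}$, $U(1,2)=\dfrac{\omega b}{(1+b)^2}$ and $\rho\ge\dfrac{\omega L}2$.
\end{lemma}
\begin{proof}
Write $b=b_x+b_y$ according to the two paths from $v$. Put $A=1-z$, $A'=1-z'$, $P=1+b_xA$ and $P'=1+b_yA'$. Sum over the distance $j$ in $v$ between the two shared sites. By Fact~\ref{fact:tkf},
\begin{align*}
\sum_{g,g'}U(g,g')z^g(z')^{g'}
&=\omega\,\frac{zz'}{PP'}\sum_{j\ge1}\left(\frac{(P-A)(P'-A')}{PP'}\right)^{j-1}\\
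&=\frac{\omega zz'}{PA'+P'A-AA'}
=\frac{\omega zz'}{1-zz'+b(1-z)(1-z')}.
\end{align*}
The coefficient of $z$ is $\omega z'/(1+b-bz')$, which gives the first two claims.

For the third, condition on $\zeta_1=1$. Consider $j\le L$ at distance at least $W/8$ from every multiple of $W$. There are at least $2L/3$ such values. By Fact~\ref{fact:tkf},
\[
\E(\xi_1+\cdots+\xi_j-j)^2\le2Dj+2D^2+D\le3(1+D)^2L,
\]
and the same holds for $\eta$. By Chebyshev's inequality and~\eqref{eq:param}, both sums lie in the block of $j$ with probability at least $3/4$. Independently, site $j+1$ is shared with probability $\omega$. Hence $\rho\ge\frac{2L}3\cdot\frac34\,\omega$.
\end{proof}

\subsection{The three inner products}

We now take rearrangements into account. Expanding $\Phi_\nu$ gives a sum of terms $\chi_I\chi_J$, where $I$ is a chain of $x$ and $J$ is a chain of $y$. Call such a term \emph{matched} if $I$ and $J$ consist of the same sites. Let $Z_\nu$ be the number of matched terms of $\Phi_\nu$; it depends only on $\mathcal H$. Put $\pi_0=1$, $\pi_1=U(1,1)$ and $\pi_2=U(1,2)$.

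\begin{lemma}\label{lem:matched}
$\E|Z_\nu-n\omega\rho^s\pi_\nu|\le(2Le^D)^{cs}\sqrt{nr}$.
\end{lemma}
\begin{proof}
In the extended words without rearrangement, let $Y_j$ count the matched terms that start at the $j$th shared site. Then $0\le Y_j\le L^s$. The variable $Y_j$ depends only on the next $sL+1$ pairs of distances between consecutive shared sites. As these pairs are independent, $\E Y_j=\rho^s\pi_\nu$. It follows that $\sum_{j\le n\omega}Y_j$ has variance at most $n(2L)^{cs}$.

Let $M$ be the number of real shared sites. Given $|v|$, it is binomial with parameters $|v|$ and $\omega$. Thus $\E M=n\omega$ and $\Var M\le(1+2D)n$. Replacing the range $j\le n\omega$ by $j\le M$ changes the sum by at most $(|M-n\omega|+1)L^s$.

It remains to compare $\sum_{j\le M}Y_j$ with $Z_\nu$. A chain occurs in at most one matched term. The two counts agree on chains that cross no cut and do not start in the last $q$ positions of a word, both before and after rearrangement. There are at most $c\,(r(sL+3)+q)L^s$ other chains. Since $r\le\sqrt{nr}$ and $q\le\sqrt n$, the claim follows.
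\end{proof}

\begin{lemma}\label{lem:var}
We have $\E(\Phi_0\mid\mathcal H)=\theta^{s+1}Z_0$, and $\E(\Phi_\nu\mid\mathcal H)=\theta^{s+2}Z_\nu$ for $\nu=1,2$. In all three cases,
\[
\Var(\Phi_\nu\mid\mathcal H)\le2|x||y|\,m^sW^{2s}+(|x|+|y|)(2L)^{cs}.
\]
\end{lemma}
\begin{proof}
All expectations in this proof are conditional on $\mathcal H$. An unmatched term has a site that appears only once, so its mean is zero. In a matched term, each site contributes a factor $\theta$. This gives the means.

Write $\Phi_\nu=\sum_\tau S_\tau S'_\tau$, where $S_\tau$ comes from $x$ and $S'_\tau$ from $y$. Distinct chains of one word are orthonormal. Hence the $S_\tau$ are orthogonal with $\E S_\tau^2\le|x|W^s$, and similarly for the $S'_\tau$.

Expand $\E\Phi_\nu^2$ into terms $\E\chi_I\chi_J\chi_{I'}\chi_{J'}$. Join two of the four chains when they have a site in common. If the resulting graph is disconnected, then
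\begin{equation}\label{eq:wick}
\E\chi_I\chi_J\chi_{I'}\chi_{J'}
=\E\chi_I\chi_J\,\E\chi_{I'}\chi_{J'}
+\E\chi_I\chi_{I'}\,\E\chi_J\chi_{J'}
+\E\chi_I\chi_{J'}\,\E\chi_J\chi_{I'}.
\end{equation}
Indeed, if some chain is isolated, both sides vanish. Otherwise the graph consists of two independent pairs, and only the corresponding product survives on the right.

Among the chains occurring in $\Phi_\nu$, each meets at most $2(s+2)^2L^s$ chains. So at most $(|x|+|y|)(2L)^{cs}$ quadruples are connected. For each of these, the two sides of~\eqref{eq:wick} differ by at most $4\sigma^{2s+4}$. This accounts for the second term of the bound.

Now sum the right side of~\eqref{eq:wick} over all quadruples. The first product gives $(\E\Phi_\nu)^2$. By orthogonality, the second gives at most $m^s|x||y|W^{2s}$. With $\Gamma_{\tau\tau'}=\E S_\tau S'_{\tau'}$, the third gives
\[
\sum_{\tau,\tau'}\Gamma_{\tau\tau'}\Gamma_{\tau'\tau}
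\le\sum_{\tau,\tau'}\Gamma_{\tau\tau'}^2
\le|y|W^s\sum_\tau\E S_\tau^2
\le m^s|x||y|W^{2s},
\]
where the middle step is Bessel's inequality.
\end{proof}

\subsection{Computing the distance}

Define
\[
\Theta=n\omega\theta^{s+1}\rho^s,\qquad
\phi_0=1,\qquad \phi_1=\frac{e^{-d}}{1+b},\qquad \phi_2=\frac{b\,e^{-d}}{(1+b)^2}.
\]
Then
\begin{equation}\label{eq:exact}
\frac{\phi_0(\phi_1-\phi_2)}{\phi_1^2}=e^d.
\end{equation}
Since $d\le2D$, Lemma~\ref{lem:gaps} gives
\begin{equation}\label{eq:theta}
\Theta\ge ne^{-2D}\left(e^{-2D}L/2\right)^s.
\end{equation}
Combining Lemmas~\ref{lem:gaps}--\ref{lem:var} with $\E\sqrt{|x||y|}\le n$, we obtain
\begin{equation}\label{eq:main}
\E\left|\frac{\Phi_\nu}{\Theta}-\phi_\nu\right|
\le2e^{2D}\left(\frac{2e^{2D}}{\sqrt m}\right)^{s}+(2Le^D)^{cs}\sqrt{\frac rn}.
\end{equation}

\begin{theorem}\label{thm:upper}
For all $\sigma$ and $D$ there is a constant $C$ with the following property. Let $q\le\sqrt n$ and $\kappa=\min\{q,\ln(n/r)\}$. There is an estimate $\hat d(x,y)$, depending only on the $q$-gram profiles of $x$ and $y$, such that
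\[
\Pr\left(|\hat d(x,y)-d(x,y)|>e^{-\kappa/C}\right)\le Ce^{-\kappa/C}.
\]
It can be computed from the two words in time $\cO(|x|+|y|+n)$.
\end{theorem}
\begin{proof}
Constants in this proof depend on $\sigma$ and $D$. Take $m=\lceil4e^{4D+2}\rceil$, the least $W$ allowed by~\eqref{eq:param}, and $s=\lfloor\kappa/C_1\rfloor$ for a large constant $C_1$. By enlarging $C$, we may assume that $\kappa$ is large. Then $q\ge sL+3$, and the right side of~\eqref{eq:main} is $\cO(e^{-s})$.

By Markov's inequality, with probability $1-\cO(e^{-s/2})$ each $\Phi_\nu/\Theta$ is within $e^{-s/2}$ of $\phi_\nu$. The numbers $\phi_0$, $\phi_1$ and $\phi_1-\phi_2=e^{-d}/(1+b)^2$ lie between a positive constant and $1$. The common factor $\Theta$ cancels in~\eqref{eq:est}, so~\eqref{eq:exact} gives $|\hat d-d|=\cO(e^{-s/2})$.

In~\eqref{eq:linear}, only the first $sL+3$ letters of $w$ matter. One scan of $x$ counts these prefixes. Evaluating all chains on all $\sigma^{sL+3}$ possible prefixes takes $e^{\cO(s)}$ arithmetic operations, and so do the inner products. This is $\cO(n)$ when $C_1$ is large.
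\end{proof}

To achieve error and failure probability $\varepsilon$, it is enough to take $s=\cO(\log(1/\varepsilon))$. The signature then has $\varepsilon^{-\cO(1)}$ entries, whatever the length of the genome.

Atteson~\cite{Att} proved that neighbour-joining returns the true binary tree whenever every input distance has error less than half the shortest edge length. A union bound over pairs of leaves gives the first part of the next statement.

\begin{corollary}\label{cor:tree}
Suppose that the unrooted tree is binary, with $K$ leaves and all edges of length at least $f$, where $f\le1$. There is $C=C(\sigma,D)$ such that neighbour-joining on $\hat d$ is correct with probability at least $1-\delta$ whenever
\[
\min\{q,\ln(n/r)\}\ge C\ln\frac{K}{f\delta}.
\]
Moreover, for $q=q(n)\le\sqrt n$ and $r=o(n)$, a consistent estimator based on $q$-gram profiles exists if and only if $q\to\infty$.
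\end{corollary}
\begin{proof}
We prove the second part. If $q\to\infty$, let the assumed bound $D$ tend to infinity slowly enough that $Ce^{-\kappa/C}\to0$ in Theorem~\ref{thm:upper}. It eventually exceeds the height of any fixed tree. Otherwise, $q$ is constant along a subsequence. Theorem~\ref{thm:lower}, with small fixed $f$, then gives two quartets that cannot be told apart reliably along that subsequence.
\end{proof}

For a fixed number of leaves and a fixed confidence level, Theorem~\ref{thm:lower} and Corollary~\ref{cor:tree} show that the optimal word length is $\Theta(\log(1/f))$.

\section{From $q$-grams to absent words}\label{sec:absent}

We now discard all multiplicities and use only the absent words of length $q$. Define
\[
G^\nu_\tau(x)=-\sum_{\substack{w\in\Sigma^q\\ w\text{ absent from }x}}F^\nu_\tau(w).
\]
This is a function of $\mina^q_x$. As $\psi$ has mean zero, $\sum_{w\in\Sigma^q}F^\nu_\tau(w)=0$. Thus $G^\nu_\tau(x)$ is also the sum of $F^\nu_\tau(w)$ over the distinct $q$-grams $w$ of $x$.

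\begin{lemma}\label{lem:repeat}
Let $x$ be a uniform word of length $\ell$. Then
\[
\E\left(F^\nu_\tau(x)-G^\nu_\tau(x)\right)^2\le(2L)^{cs}\,\ell^2q^2\sigma^{-q}.
\]
\end{lemma}
\begin{proof}
Drop the indices, and put $H=\max_{w\in\Sigma^q}|F(w)|\le(2L)^{cs}$. We may assume $\ell\ge q$. The difference is
\[
R=\sum_wF(w)\max\{\N_w(x)-1,0\}.
\]
Resample one letter to obtain $x'$. This removes at most $q$ occurrences of $q$-grams and adds at most $q$. A removal affects $R$ only if that $q$-gram is repeated in $x$, and an addition only if it is repeated in $x'$. Let $Y$ count the occurrences in $x$ that cover the resampled position and whose $q$-gram is repeated, and define $Y'$ likewise for $x'$. Then $R$ changes by at most $H(Y+Y')$. By the observation ending Section~\ref{sec:prel},
\[
\E Y^2\le q\,\E Y\le q^2\ell\sigma^{-q}.
\]
Fact~\ref{fact:es} now gives $\Var R\le2H^2\ell^2q^2\sigma^{-q}$.

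For the mean, put $\lambda=(\ell-q+1)\sigma^{-q}$. Then
\[
\E\max\{\N_w(x)-1,0\}=\lambda-1+\Pr(\N_w(x)=0).
\]
Apply Fact~\ref{fact:agg} to the occurrences of $w$, taking overlapping occurrences as neighbours. Summing the bounds over $w$ gives
\[
\sum_w\left|\Pr(\N_w(x)=0)-e^{-\lambda}\right|\le16\,\ell q\sigma^{-q}.
\]
Since $\sum_wF(w)=0$, we conclude that $|\E R|\le16H\ell q\sigma^{-q}$.
\end{proof}

\begin{theorem}\label{thm:absent}
For $q\le\sqrt n$, the error bound of Theorem~\ref{thm:upper} holds for an estimate that depends only on $\mina^q_x$ and $\mina^q_y$, with
\[
\kappa=\min\left\{\ln\frac nr,\ \ln\frac{\sigma^q}{q^2n}\right\}.
\]
This estimate can also be computed from the words in time $\cO(|x|+|y|+n)$. Conversely, if $q\le\log_\sigma n-3\log_\sigma\ln n$, then $\mina^q_x$ is empty at every leaf of a fixed tree with probability tending to $1$.
\end{theorem}
\begin{proof}
Choose the parameters as in Theorem~\ref{thm:upper}. We may again assume that $\kappa$ is large, and~\eqref{eq:param} holds because $\kappa\le q\ln\sigma$. Let $\widetilde\Phi_\nu$ be the inner products formed with $G$ in place of $F$.

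We have $\E|x|^2=\cO(n^2)$. Lemma~\ref{lem:repeat} therefore bounds the mean square error of each signature entry by $ne^{\cO(s)-\kappa}$. Also $\E F^\nu_\tau(x)^2\le nW^s$. The Cauchy--Schwarz inequality and~\eqref{eq:theta} give
\[
\E|\widetilde\Phi_\nu-\Phi_\nu|/\Theta\le e^{\cO(s)-\kappa/2}.
\]
This is $\cO(e^{-s})$ when $C_1$ is large, so the earlier proof applies. The suffix array and the longest-common-prefix array list one occurrence of each distinct $q$-gram in linear time. This gives the running time.

For the converse, with probability tending to $1$ all leaves have length at least $n/2$. Considering disjoint windows, such a leaf omits some word of length $q$ with probability at most
\[
\sigma^q(1-\sigma^{-q})^{\lfloor n/(2q)\rfloor}\le n\,e^{-\Omega(\ln^2n)}.\qedhere
\]
\end{proof}

If $q\ge\log_\sigma n+3\log_\sigma\ln n$ and $r=o(n)$, then $\kappa\to\infty$, and we obtain a consistent tree estimator as before. If $q\ge(1+\varepsilon)\log_\sigma n$ and $r\le n^{1-\varepsilon}$, then both the error and the failure probability are $n^{-\Omega(1)}$.

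\section{The length-weighted distance}\label{sec:lw}

Minimal absent words thus contain enough information to recover the tree. We now show that neighbour-joining on $\LW$ does not always extract it. In this section there are no indels or rearrangements, and the tree is fixed.

For leaves $x,y$ with $d(x,y)>0$, the letters at a site agree with probability $p=\theta+(1-\theta)/\sigma$. Put
\[
\alpha=\log_\sigma(1/p),\qquad J(x,y)=\sum_{w\in\mina_x\cap\mina_y}|w|^{-2}.
\]
The exponent $\alpha$ is strictly increasing in $d(x,y)$. We write $\widetilde\cO$ for bounds that hide powers of $\ln n$.

\begin{lemma}\label{lem:J}
There are numbers $\beta_n$, independent of $d(x,y)$, and numbers $\mu_n=n^{1-\alpha+o(1)}$ such that, with probability tending to $1$,
\[
|J(x,y)-\beta_n-\mu_n|\le\sqrt n\,\ln n.
\]
The same holds for the minimal absent words of the circular words.
\end{lemma}
\begin{proof}
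\emph{Concentration.} Write a minimal absent word as $w=\mathtt a u\mathtt b$, where $\mathtt a,\mathtt b$ are letters, and put $j=|u|$. The word $u$ occurs at least twice, since $\mathtt au$ and $u\mathtt b$ occur but $w$ does not. With probability tending to $1$, no factor of length $\lceil3\log_\sigma n\rceil$ is repeated. Together with the last part of Theorem~\ref{thm:absent}, this lets us restrict $J$ to
\begin{equation}\label{eq:range}
\log_\sigma n-3\log_\sigma\ln n-3\le j\le3\log_\sigma n+1.
\end{equation}
Call the restricted sum $J'$.

Changing one site alters the presence of $\cO(\ell)$ factors of length $\ell$. Each of these affects whether at most $2\sigma+1$ words are minimal absent words. So $J'$ changes by $\sum_j\cO(1/j)=\cO(1)$, and Fact~\ref{fact:es} gives $\Var J'=\cO(n)$. Closing the words into circles adds at most $\ell$ factors of length $\ell$, so it too changes $J'$ by $\cO(1)$. The restriction~\eqref{eq:range} is valid for circular words for the same reasons as above. It remains to estimate $\E J'$.

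\emph{Poisson approximation.} Fix $w=\mathtt au\mathtt b$ with $j$ in the range~\eqref{eq:range}. Occurrences of $u$ as a prefix or suffix can be ignored, at a total cost of $\widetilde\cO(1)$ over all $w$. Every other occurrence has a \emph{context} $t\in\Sigma^2$, formed by the letters on its two sides. Let $X_t$ and $X'_t$ count the occurrences with context $t$ in $x$ and in $y$. Then $w\in\mina_x$ has indicator
\[
g(X)=\mathbf1\Big[X_{\mathtt{ab}}=0,\ \ \sum_{z\in\Sigma}X_{\mathtt az}>0,\ \ \sum_{z\in\Sigma}X_{z\mathtt b}>0\Big].
\]

Put $\lambda=(n-j-1)\sigma^{-j}=\widetilde\cO(1)$ and $\gamma=p^j$. Let $Q(t,t')$ be the joint law of the letters of $x$ and $y$ at two sites. This matrix is symmetric with uniform marginals, and its least eigenvalue is $\theta^2/\sigma^2>0$. Classify positions by whether $u$ occurs there in $x$, in $y$ or in both, and by the contexts. The expected numbers of positions are
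\begin{itemize}
\item $\lambda\gamma Q(t,t')$ for occurrences in both words, with contexts $t$ and $t'$;
\item $\lambda(1-\gamma)\sigma^{-2}$ for occurrences in $x$ only with context $t$, and likewise for $y$ only.
\end{itemize}
Apply Fact~\ref{fact:agg}, taking positions at distance at most $j+1$ as neighbours. Distinct classes at one position are mutually exclusive. By the observation ending Section~\ref{sec:prel}, the error bounds summed over all $u\in\Sigma^j$ are $\cO(jn\sigma^{-j})$. We may therefore treat these numbers as independent Poisson variables, at a total cost of $\widetilde\cO(1)$ in $\E J'$.

\emph{The first-order term.} In the Poisson model, let $\varphi(\gamma)=\E g(X)g(X')$, regarding $\gamma\in[0,1]$ as a variable. Write $\partial_tg$ for the change in $g$ when coordinate $t$ is increased by one. Differentiating with respect to the Poisson means gives
\[
\varphi'(\gamma)=\lambda\sum_{t,t'}Q(t,t')\,\E\big[\partial_tg(X)\,\partial_{t'}g(X')\big],
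\qquad|\varphi''(\gamma)|\le4\lambda^2.
\]
At $\gamma=0$ the vectors $X$ and $X'$ are independent. With $V_t=\E\,\partial_tg(X)$, we get
\[
\varphi(\gamma)=\varphi(0)+\lambda\gamma\,V^{\mathsf T}QV+\cO(\lambda^2\gamma^2),
\qquad0\le V^{\mathsf T}QV\le1.
\]
The value $\varphi(0)$ does not depend on $d(x,y)$. Let $\beta_n$ be the sum of $|w|^{-2}\varphi(0)$ over all $w$ in the range~\eqref{eq:range}. Let $\mu_n$ be the corresponding sum of $|w|^{-2}(\varphi(p^j)-\varphi(0))$. Then $\E J'=\beta_n+\mu_n+\widetilde\cO(1)$.

There are $\sigma^{j+2}$ words $w$ for each $j$, and $p^j=\widetilde\cO(n^{-\alpha})$ throughout~\eqref{eq:range}. The first-order terms therefore total $\widetilde\cO(n^{1-\alpha})$, and the remainders total $\widetilde\cO(n^{1-2\alpha})$. All first-order terms are nonnegative. For a lower bound, choose $j$ with $1\le\lambda\le2\sigma$, so that $p^j\ge n^{-\alpha}$. For this $j$,
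\[
-V_{\mathtt{ab}}=\E g(X)=e^{-\lambda/\sigma^2}\left(1-e^{-\lambda(\sigma-1)/\sigma^2}\right)^2=\Omega(1).
\]
Hence $V^{\mathsf T}QV=\Omega(1)$, and this length alone contributes $\Omega(n^{1-\alpha}/\ln^2n)$. Thus $\mu_n=n^{1-\alpha+o(1)}$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm:lw}
Consider a quartet with positive edge lengths and a unique closest pair of leaves. Suppose that the letters of this pair agree with probability $p>\sigma^{-1/2}$. With probability tending to $1$, neighbour-joining on $\LW$ returns the split that puts this pair together, whether or not it is the true split. The same holds for circular words. In particular, the method is inconsistent, even on trees with arbitrarily short edges.
\end{theorem}
\begin{proof}
On four leaves, neighbour-joining chooses the split $xy|zv$ that minimises $\LW(x,y)+\LW(z,v)$. We have
\[
\LW(x,y)=\sum_{w\in\mina_x}|w|^{-2}+\sum_{w\in\mina_y}|w|^{-2}-2J(x,y).
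\]
The sums over single leaves have the same total for all three splits. The chosen split therefore maximises $J(x,y)+J(z,v)$. The closest pair has the unique smallest exponent $\alpha$, and this exponent is below $1/2$. By Lemma~\ref{lem:J}, its term $n^{1-\alpha+o(1)}$ dominates the other five and all the fluctuations.

For an example, take the quartet $12|34$. Give length $f$ to the internal edge and to the pendant edges of leaves $1$ and $3$, and length $3f$ to the other two edges. The unique closest pair is $\{1,3\}$, at distance $3f$. For every sufficiently small $f$, the method converges to the wrong split $13|24$.
\end{proof}

For DNA, the hypothesis says that the closest pair has more than $50\%$ identity. The failure is a form of the long-branch attraction described by Felsenstein~\cite{Fel}. It is compatible with the experiments of~\cite{CCFMP}, which concern particular trees and sequences of fixed length.

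\section{Final remarks}

We have determined how long words must be for their counts, or their absence, to reveal a phylogeny. Counts resolve an edge of length $f$ with words of length $\Theta(\log(1/f))$, and absent words become sufficient at length $\log_\sigma n\pm\cO(\log\log n)$. In both cases the tree can be recovered from signatures computed in linear time, despite indels, rotations and $o(n)$ rearrangements. The distance $\LW$ does not have this guarantee.

Our results are asymptotic, and we have not tested the estimator on data. The constants grow quickly with $D$, and the bounds on the word length match only up to these constants. We have also assumed a uniform root word, symmetric substitutions and equal birth and death rates. Natural next questions are to find the best exponent in Theorem~\ref{thm:upper}, and to decide whether it extends to ancestral sequences with many repeats.

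\end{document}
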